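\documentclass[10pt,a4paper]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb F}
\newcommand{\He}{\mathcal H}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\dord}{d_{\mathrm{ord}}}
\newcommand{\dv}[1]{\langle #1\rangle}

\begin{document}

\title{On the true minimum distance of two-point codes for the generalized GK curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barelli, Beelen, Datta, Neiger and Rosenkilde estimated the minimum distance of two-point codes on the generalized Giulietti--Korchm\'aros (GK) curve over $\F_{q^{2e}}$ by means of the order bound. We find the true minimum distance in wide ranges. For $e\ge5$ and divisors of degree at most $2g-q^e$, it equals that of an explicit two-point Hermitian code, apart from a few classes where the two differ by at most $2q$. For $e=3$ we find it exactly for all but a proportion $O(q^{-3})$ of the codes, and up to an additive error $O(q^2)$ for all but at most $(q+1)/2$ of them. The order bound fails to be sharp for every $q$ and every $e\ge3$, and the true distance can depend on whether $3$ divides $e$.
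\end{abstract}

\section{Introduction}

The dimension of an algebraic geometry (AG) code is governed by the Riemann--Roch theorem, but for its minimum distance one usually has only lower bounds, such as the Goppa bound and the order bound \cite{HLP,B}. A notable exception is the Hermitian curve. Homma and Kim \cite{HK} found the minimum distance of all its two-point codes, and Park \cite{P} put their result in a compact form.

The generalized GK curves $\chi_e$ \cite{GK,GGS}, with $e$ odd, are maximal over $\F_{q^{2e}}$. They are cyclic covers of degree $m=(q^e+1)/(q+1)$ of the Hermitian curve $\chi_1$. Castellanos and Tizziotti \cite{CT} bounded the minimum distance of two-point codes $C_L(D,G)^\perp$ on the GK curve $\chi_3$. Barelli et al.\ \cite{BBDNR} improved these bounds and extended them to all $e$ by computing the order bound; see \cite{HY,LV} for related lower bounds. Exact values are scarce. On $\chi_3$ they are known for $G=k(q^3+1)Q_\infty$ with $k\le q^2-q+1$ \cite{BB}, for some three-point codes of small degree \cite{BaBo}, and for some multi-point codes that meet the Goppa bound \cite{BMZ}.

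In this article we study the true minimum distance of the codes of \cite{BBDNR}. For $e\ge5$, Theorem~\ref{thm:large} reduces the problem to the Hermitian curve when $\deg G\le2g-q^e$. The answer is exact outside at most $q^2+q$ classes of Hermitian divisors. For $e=3$, Theorems~\ref{thm:low} and~\ref{thm:high} treat all degrees. They give the exact distance of almost all codes, and the distance up to an error less than $3m$ for all but at most $(q+1)/2$ codes of low rate.

Our values can exceed the order bound. For $e=3$ and $q\ge5$ we obtain a code of distance $qm$, while the order bound is at most $(q-1)m$ for \emph{every} two-point code of the same dimension (Corollary~\ref{cor:better}). We also give a family whose distance is $q^3-2$ or $q^3-1$ according to whether $3$ divides $e$ (Theorem~\ref{thm:arith}). A full analogue of the Homma--Kim theorem must therefore involve the arithmetic of $e$. We do not obtain such an analogue: the errors just mentioned remain, and for $e\ge5$ we treat only special divisors beyond the range of Theorem~\ref{thm:large}.

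The new lower bounds come from splitting a codeword along the fibres of a map, as is done for matrix-product codes \cite{BN}. The constructions extend the use of lines and conics in \cite{HK,P}.

\section{Preliminaries}

Let $\chi$ be a curve of genus $g$ over a finite field, with rational points $Q_0,Q_\infty$, and let $D$ be the sum of the $n$ other rational points. A \emph{two-point divisor} is one supported on $\{Q_0,Q_\infty\}$. We assume that there is a canonical two-point divisor $K$. For a two-point divisor $G$ we write $G=K+C$ and denote by $d(G)$ the minimum distance of $C_L(D,G)^\perp$. A finite set of points is identified with its sum.

\begin{definition}
A \emph{word for $G$} is a nonzero, finitely supported function $c$ on $\chi\setminus\{Q_0,Q_\infty\}$ such that $\sum_Pc(P)u(P)=0$ for all $u\in L(G)$. Points and values are taken over the algebraic closure. A divisor is \emph{split} if it is equivalent to a subset of $D$. If $A$ is a two-point divisor with $L(A)\ne0$, then $A^\flat$ is the smallest two-point divisor with $L(A^\flat)=L(A)$. We call $A$ \emph{free} if $A=A^\flat$.
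\end{definition}

Thus $d(G)$ is the least weight of a word supported in $D$. Equivalent two-point divisors have words with the same supports.

\begin{lemma}\label{lem:RR}
A finite set $S\subset\chi\setminus\{Q_0,Q_\infty\}$ contains the support of a word for $G$ if and only if $L(S-C)\ne L(-C)$. In that case $|S|\ge\deg C$ (the Goppa bound). Moreover:
\begin{enumerate}
\item If $S\le D$ and $S\sim C+E$ with $E\ge0$ and $S\not\le E$, then $d(G)\le|S|$.
\item If a word is supported in a finite set $\Phi$, and $\Phi-C$ is equivalent to a two-point divisor $A$, then its weight is at least $|\Phi|-\deg A^\flat$.
\item If $\deg C>0$ and $A'\le A\sim D-C$ with $A'$ split, then $d(G)\le n-\deg A'$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Riemann--Roch, evaluation of $L(G)$ on $S$ has rank $|S|-\ell(S-C)+\ell(-C)$. This gives the first two statements and (1). Passing to the complement in $D$ gives (3). In (2), the support $S$ satisfies $S\sim C+E$ with $E\ge0$. The effective divisor $\Phi-S+E\sim A$ contains $A-A^\flat$, so $E\ge A-A^\flat$.
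\end{proof}

We recall the order bound as used in \cite[Section~2]{BBDNR}. Starting from $G$, one takes successive steps $G'\to G'+Q$ with $Q\in\{Q_0,Q_\infty\}$ until the dual code vanishes. At each step one writes $G'=F_1+F_2$ with two-point divisors $F_1,F_2$. Let $\nu$ be the number of pairs $(i,j)$ with $i+j=v_Q(G')+1$, where $i$ and $j$ are pole orders at $Q$ of functions in $L(F_1+\infty Q)$ and $L(F_2+\infty Q)$ respectively. The minimum of $\nu$ over the steps at which the code changes is a lower bound for $d(G)$. We write $\dord(G)$ for the best bound obtainable in this way. The next lemma shows that it cannot distinguish simple poles from multiple ones.

\begin{lemma}\label{lem:ord}
Let $Z\ge0$ be a divisor disjoint from $Q_0,Q_\infty$ with $2g-1+\deg Z<n$. If $L(Z-C)\neq L(-C)$, then $\dord(G)\le\deg Z$.
\end{lemma}
\begin{proof}
Take $f\in L(Z-C)\setminus L(-C)$ and a differential $\omega$ with divisor $K$. For $u$ regular outside $Q_0,Q_\infty$, put $\psi(u)=\sum_{P\in\operatorname{supp}Z}\operatorname{res}_P(uf\omega)$. By the residue theorem, $\psi$ vanishes on $L(G)$. As $f$ has a pole in $Z$, it does not vanish on $L(G')$ when $\deg G'\ge2g-1+\deg Z$. So every sequence has a step with $\psi(L(G'))=0\ne\psi(L(G'+Q))$ and $\deg(G'+Q)<n$. The code changes at this step. Choose functions $u_i,v_j$ for its $\nu$ pairs. The matrix $(\psi(u_iv_j))$ is triangular with nonzero diagonal. Its rank is at most $\deg Z$, since $\psi(uv)$ depends only on $u$ modulo $Z$.
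\end{proof}

\section{The Hermitian and Giulietti--Korchm\'aros function fields}

Put $m=(q^e+1)/(q+1)$ and $\pi=q^e+1$. The curve $\chi_e$ over $\F_{q^{2e}}$ is given by
\[x^q+x=y^{q+1},\qquad z^m=y^{q^2}-y.\]
We use the following facts from \cite[Sections~3 and~4]{BBDNR}. The divisor of $x$ is $\pi(Q_0-Q_\infty)$. The functions $y,z$ vanish to orders $m,1$ at $Q_0$, and their only pole is $Q_\infty$, of orders $qm,q^3$. The monomials $x^iy^jz^t$ with $i\in\mathbb Z$, $0\le j\le q$, $0\le t<m$ form a basis of the ring of functions regular outside $Q_0,Q_\infty$. They have distinct orders at each of these two points, so $L(G)$ is spanned by the monomials it contains. The affine rational points form $1+\pi(q^{e-1}-1)$ fibres of $z$ with $q^3$ points each, and the fibre $z=0$ consists of the affine $\F_{q^2}$-points of $\chi_1$. Finally,
\[K=(2g-2)Q_\infty,\qquad 2g-2=m(q^3+q^2-q-1)-q^3-1.\]

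Write $\dv{h,a,b}=h\pi Q_\infty-aQ_0-bQ_\infty$. Every two-point divisor is equivalent to a \emph{standard} one, meaning that $0\le a,b<\pi$. For $0\le a<\pi$ we write $a=a_1m+a_0$ with $0\le a_0<m$, and put $s(a)=a_0+a_1$.

Let $\varphi:\chi_e\to\He=\chi_1$ be the projection. On $\He$ we write $P_0,P_\infty,D_1,K_1,d_1$ and $(h;a,b)$ in place of $Q_0,Q_\infty,D,K,d$ and $\dv{h,a,b}$. So $K_1=(q-2;0,0)$ and $D_1\sim q^3P_\infty-P_0$. Let $\Lambda\sim(1;1,1)$ be the set of the $q-1$ points $(\kappa,0)$ with $\kappa^q+\kappa=0$, $\kappa\ne0$.

The functions $X=1/x$ and $Y=y/x$ satisfy
\begin{equation}\label{eq:iota}
X^q+X=Y^{q+1},\qquad Y^{q^2}-Y=-(y^{q^2}-y)X^{q^2-q+1}.
\end{equation}
For $e\in\{1,3\}$ this gives an automorphism exchanging $Q_0$ and $Q_\infty$, with $z\mapsto-z/x$ if $e=3$. So $a$ and $b$ play symmetric roles. For these $e$ the monomial $y^{a_1}z^{a_0}$ has order $a$ at $Q_0$ and pole order $s(a)\pi-a$. Hence a standard divisor $\dv{h,a,b}$ with $a\ge b$ is free if and only if
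\begin{equation}\label{eq:free}
h\ge s(a),\quad\text{and}\quad h>s(b)\ \text{ if } a\ne b.
\end{equation}
Likewise, the Weierstrass semigroup at $Q_\infty$ is $W=\{i\pi-u: 0\le u<\pi,\ i\ge s(u)\}$.

We start with a bound in closed form, obtained by the usual footprint argument \cite{HLP}.

\begin{lemma}\label{lem:lambda}
Let $e\in\{1,3\}$ and let $C=\dv{h,a,b}$ be standard with $h\ge2$. Every word for $K+C$ has weight at least
\[\lambda(C):=\begin{cases}(h-1)qm&\text{if }h<q\text{ and }a,b\ge qm,\\ h\pi-\min(a,hm)-\min(b,hm)&\text{otherwise.}\end{cases}\]
\end{lemma}
\begin{proof}
Let $S$ be the support, take $0\ne f\in L(S-C)$, and put $v=v_{Q_\infty}(f)$. In the first two steps we allow $h=1$.

\emph{Step 1.} Suppose that $v=h\pi-b$ and $1\le h\le b_1$. Put $w=q+h-b_1$. We claim that
\begin{equation}\label{eq:foot}
|S|+a\ge b_1mw.
\end{equation}
In the ring of functions regular outside $Q_\infty$, those vanishing on $S+aQ_0$ form an ideal of codimension $|S|+a$. Multiplication by $f$ maps this ideal into the ring, so its pole orders lie in $v+W$. Hence $|S|+a\ge|W\setminus(v+W)|$.

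For $0\le u<\pi$ let $\epsilon_0,\epsilon_1\in\{0,1\}$ indicate whether $u_0+b_0\ge m$ and whether $u+b\ge\pi$. Put $u'=u+b-\epsilon_1\pi$. Then $s(u')=s(u)+s(b)-(m-1)\epsilon_0-(q+1)\epsilon_1$. The number $i\pi-u'$ lies in $W\setminus(v+W)$ exactly when $s(u')\le i<h-\epsilon_1+s(u)$. There are $(b_1+1)b_0$ values of $u$ with $(\epsilon_0,\epsilon_1)=(1,1)$, and $b_1(m-b_0)$ values with $(0,1)$. Therefore
\[|S|+a\ge(b_1+1)b_0(m-1+w-b_0)+b_1(m-b_0)\max(0,w-b_0).\]
This is \eqref{eq:foot} if $b_0=0$. Otherwise $e=3$ and $m-1\ge q\ge b_1$. If $b_0\ge w$, the first term is at least $(b_1+1)w(m-1)\ge b_1mw$. If $b_0<w$, the sum is $b_1mw+b_0(m-1+w-b_0-b_1)\ge b_1mw$.

\emph{Step 2.} If $1\le h\le q$, then $|S|\ge hqm-a$. For $v\ge hqm$ this follows by counting zeros and poles of $f$. Otherwise $v=h\pi-b'$ with $h\le b_1'\le q$, and it follows from \eqref{eq:foot}. By symmetry $|S|\ge hqm-b$ as well. Together with the Goppa bound, this proves the lemma when $\min(a,b)\le hm$.

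\emph{Step 3.} Let $a,b>hm$. As $xf\in L(S-\dv{h-1,0,b})$, Step 2 gives $|S|\ge(h-1)qm$. This settles the case $a,b\ge qm$, so we may assume $b<qm$. If $v\ge hqm$, Step 2 applied to $\dv{h,a,hm}$ gives $|S|\ge h(q-1)m$. Otherwise $v=h\pi-b'$ with $h\le b'_1\le q-1$, and \eqref{eq:foot} applied to $xf$ gives $|S|\ge b_1'm(q+h-1-b'_1)\ge h(q-1)m$.
\end{proof}

Our constructions use the functions $x,\ y,\ y/x,\ y^2/x$ on $\He$. Their fibres are equivalent to
\[(1;0,0),\qquad(1;0,1),\qquad(1;1,0),\qquad(2;2,2).\]
Each function is invariant under a group of $\F_{q^2}$-automorphisms whose order is its degree. The groups consist, respectively, of the maps $y\mapsto\xi y$ with $\xi^{q+1}=1$; the maps $x\mapsto x+\kappa$ with $\kappa^q+\kappa=0$; the conjugates of the latter under \eqref{eq:iota}; and the maps $(x,y)\mapsto(\eta^2x,\eta y),\ (\eta^2/x,\eta y/x)$ with $\eta\in\F_q^*$. The first three act freely on the points with $y\neq0$, and the last acts freely on those with $y\ne0$, $x\notin\F_q$. The fibres through such points are therefore full orbits.

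One more configuration is needed. Let $2\le h<q$ and take a fibre of $y/x$ with a nonzero finite value. Translate it by $x\mapsto x+\kappa$ for $h-1$ points $(\kappa,0)\in\Lambda$. The translates lie on parallel lines, so they are disjoint. Each is equivalent to $(1;0,0)$ minus the point $(\kappa,0)$. Their union $S$ thus satisfies
\begin{equation}\label{eq:parallel}
|S|=(h-1)q,\qquad S\sim(h;q,q)+E\quad\text{with }0\le E\le\Lambda.
\end{equation}

For a standard divisor $F=(k;a,b)$ on $\He$, let $\varepsilon$ be the number of nonzero entries among $a,b$, and define
\[\mu(F)=\begin{cases}\max(1,k+2-\varepsilon)&\text{if }k\le q-1,\\ \lambda(F-K_1)\quad(\text{with }m=1)&\text{if }k\ge q.\end{cases}\]
We extend $\mu$ to all two-point divisors by equivalence. The values of $d_1$ below are due to Homma and Kim \cite{HK} and Park \cite{P}. We include a proof because we need the lower bound for points over any field.

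\begin{proposition}\label{prop:herm}
Every word for $F$ has weight at least $\mu(F)$. If $\deg F\le q^3-3$, then $d_1(F)=\mu(F)$. If $\deg F\ge q^3-2$, put $A_F=q^3P_\infty+K_1-F$. Then $C_L(D_1,F)^\perp\neq0$ if and only if $L(A_F-P_0)\ne0$, and in that case $d_1(F)=q^3-1-\deg(A_F-P_0)^\flat$.
\end{proposition}
\begin{proof}
Let $k\le q-1$. The space $L(F)$ contains all polynomials in $x,y$ of degree at most $k-\varepsilon$, multiplied by $x$ if $a>0$. These separate any $k-\varepsilon+1$ points, which gives the lower bound. It is attained on a fibre of $x$ if $\varepsilon=0$, on a fibre of $y$ or $y/x$ if $\varepsilon=1$, and on $\Lambda$ if $\varepsilon=2$, since the restriction of $L(F)$ to that set has dimension less than $\mu(F)$. For $k\ge q$ the lower bound is Lemma~\ref{lem:lambda}.

We claim that a free standard divisor $(h;a,b)$ of degree at most $(q^3-1)/2$ is split. By \eqref{eq:free} we may assume $b\le a\le h$. We use $\Lambda$ if $b$ is odd, together with $\lfloor b/2\rfloor$ fibres of $y^2/x$, $a-b$ fibres of $y/x$, and $h-a$ fibres of $x$. These must be chosen disjoint.

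Take $x_0\in\F_{q^2}$ with $x_0^2\notin\F_q$. Put $V_1=\F_q^*x_0\cup\F_q^*x_0^{-1}$ and $V_2=\{x: x^{-q}+x^{-1}=1\}$. Both sets consist of elements of nonzero trace, and $|V_1\cap V_2|=2$. The points with $x\in V_1$ form $q+1$ fibres of $y^2/x$, and those with $x\in V_2$ form $q+1$ fibres of $y/x$. The two families share $2(q+1)$ points. By averaging, some $\lfloor b/2\rfloor$ fibres of the first family contain at most $b$ shared points. This leaves at least $q+1-b\ge a-b$ fibres of the second family.

Let $V$ be the union of those $V_i$ that were used. If fewer than $h-a$ of the $q^2-q$ split fibres of $x$ lie outside $V$, then $\deg(h;a,b)\ge q^3+1-R$, where $R=(q+1)|V|-(aq-b)$. According as $V$ is $\emptyset$, $V_2$, $V_1$ or $V_1\cup V_2$, the number $R$ is at most $0$, $q^2$, $2q^2-2q$ or $3q^2-4q-2$. Each of these is less than $(q^3+3)/2$. This contradicts the assumption on the degree and proves the claim.

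Now let $k\ge q$, $\deg F\le q^3-3$ and $C=F-K_1=(h;a,b)$. If $h<q$ and $a=b=q$, use \eqref{eq:parallel}. Otherwise $C'=(h;\min(a,h),\min(b,h))\ge C$ is free of degree $\mu(F)$, and it suffices to show that it is split. If $\deg C'\le(q^3-1)/2$, the claim applies. If not, then $C'=C$, since otherwise $\deg C'\le hq\le q^2-q$. In this case $D_1-C$ has degree at least $q^2-q=2g(\He)$, so its class is free. It is split by the claim, and hence so is $C$.

Finally, if $\deg F\ge q^3-2$, then $\deg(A_F-P_0)<q^2-q$. The last statement follows from the claim and Lemma~\ref{lem:RR}.
\end{proof}

\begin{lemma}\label{lem:growth}
For $j\ge1$ we have $\mu(F+jP_\infty)\le\max\{(j+1)\mu(F),\,2j+1\}$.
\end{lemma}
\begin{proof}
Let $F=(k;a,b)$ be standard. From the definition, adding $P_\infty$ raises $\mu$ by an amount between $0$ and $q$. Raising $k$ by one raises $\mu$ by at most $q+1$, and by at most $1$ if $k\le q-2$. Hence $\mu(F+jP_\infty)\le\mu(F)+j+q-1$ in general, and $\mu(F+jP_\infty)\le\mu(F)+j$ if $k\le q-2$. This proves the lemma when $\mu(F)\ge q$ or $k\le q-2$. In the remaining case $k=q-1$, $a,b>0$ and $\mu(F)=q-1$. Then $\mu(F+P_\infty)\le q\le2\mu(F)$. For $j\ge2$, the bound $j+2q-2$ is at most $(j+1)(q-1)$ if $q\ge3$, and at most $2j+1$ if $q=2$.
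\end{proof}

\begin{lemma}\label{lem:off}
Let $0\le\alpha,\beta\le\min(k,q)$. A word for $(k;\alpha,\beta)$ has weight at least $k$. If its support avoids $\Lambda$, the weight is at least $k+1$, unless $\alpha=\beta=k\ge2$.
\end{lemma}
\begin{proof}
The Riemann--Roch space contains $y^k$, which settles $k\le1$. For $k\ge2$ it contains $x$ times any product of $k-2$ linear polynomials. So a word of weight at most $k$ is supported on exactly $k$ collinear points. Suppose that they avoid $\Lambda$ and, by symmetry, that $\beta<k$. If $y$ is not constant on their line, the functions $x,xy,\dots,xy^{k-1}$ separate them. Otherwise $y$ is a nonzero constant there, and $y^k,x,\dots,x^{k-1}$ separate them. All these functions lie in the Riemann--Roch space, a contradiction.
\end{proof}

Let $\Omega$ be the set of points of $D$ with $z\ne0$. For $e=3$, counting points shows that $\varphi(\Omega)=\He(\F_{q^6})\setminus\He(\F_{q^2})$. This set is partitioned into full fibres by each of $x,y,y/x,y^2/x$, and for $x$ there are $q^5-q^3$ fibres. Also $D-\Omega\sim\dv{1,1,1}$, so $D\sim\dv{q^5-q^3+1,1,1}$. In particular, a standard divisor $\dv{h,a,b}$ of degree at most $n/2$ has $h\le h_0:=(q^5-q^3)/2+2$.

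\begin{lemma}\label{lem:split}
Let $e=3$ and $h\le h_0$. The following divisors are equivalent to subsets of $\Omega$:
\begin{enumerate}
\item $\dv{h,\alpha m,\beta m}$, where $0\le\beta\le\alpha\le\min(h,q+1)$, and $\beta$ is even or $\alpha<h$;
\item every standard $\dv{h,a,b}$ with $h\ge s(a)+s(b)$, provided $q\ge3$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\epsilon\in\{0,1\}$ be the parity of $\beta$. In $\varphi(\Omega)$ choose $\lfloor\beta/2\rfloor$ fibres of $y^2/x$, $\epsilon$ fibres of $y$ and $\alpha-\beta+\epsilon$ fibres of $y/x$. They have at most $q(q+2)$ points in all. Each function has more fibres than that, so they can be chosen disjoint, one at a time. At least $q^5-q^3-q(q+2)\ge h_0$ fibres of $x$ avoid them. Add $h-\alpha-\epsilon$ of these and pull back by $\varphi$.

(2) In $\Omega$, the fibres of $z$ are equivalent to $\dv{1,0,1}$. By symmetry, $\Omega$ is also partitioned into fibres of $z/x$, equivalent to $\dv{1,1,0}$. We need $a_0,b_0,a_1,b_1$ fibres of $z/x,\ z,\ y/x,\ y$ respectively, and $h-s(a)-s(b)$ fibres of $x$, all disjoint.

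Let $\Gamma$ be the group of maps $(x,y,z)\mapsto(x,\xi^my,\xi z)$ with $\xi^\pi=1$. Its orbits on $\Omega$ are the fibres of $x$. It permutes the fibres of $z$, and those of $z/x$, in $q^2-1$ orbits of length $\pi$, each covering $q^3$ fibres of $x$. It permutes the fibres of $y$, and those of $y/x$, in $q^4-q^2$ orbits of length $q+1$, each covering $q$ fibres of $x$.

Choose $a_0$ fibres of $z/x$ in one orbit. They have at most $(m-1)q^3<(q^2-1)(\pi-m)$ points. So some orbit of fibres of $z$ has at least $m$ members avoiding them, and we choose $b_0$ of those. Since $q^4-q^2>2q^3+q$, we can next choose an orbit of fibres of $y$, and then one of $y/x$, each avoiding all fibres of $x$ met before. From them we take $b_1$ and $a_1$ members. At least $q^5-3q^3-2q\ge h_0$ fibres of $x$ remain.
\end{proof}

\section{The minimum distance of two-point codes on the generalized GK curve}

From now on $e\ge3$. For $G=n_0Q_0+n_\infty Q_\infty$, the monomial basis gives the decomposition familiar from Kummer extensions \cite{M}:
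\begin{equation}\label{eq:dec}
L(G)=\bigoplus_{t=0}^{m-1}z^tL(G_t),\qquad G_t=\Big\lfloor\frac{n_0+t}{m}\Big\rfloor P_0+\Big\lfloor\frac{n_\infty-tq^3}{m}\Big\rfloor P_\infty .
\end{equation}

Call a two-point divisor $F$ on $\He$ \emph{exceptional} if $\deg F\ge q^3-2$, $L(A_F-P_0)\neq0$ and $\deg A_F^\flat\ge\deg(A_F-P_0)^\flat+2$. There are at most $q^2+q$ exceptional classes. Indeed, $A_F$ and $A_F^\flat$ must have the same coefficient at $P_0$, and $A_F^\flat-P_0$ must not be free. By \eqref{eq:free} this forces $A_F^\flat\sim(h;h,b)$ with $0\le b\le h$ and $1\le h\le q$. Since $(h+1;h,h)$ is free, $A_F\sim(h;h,0)+iP_\infty$ with $-h\le i\le q-h$.

\begin{theorem}\label{thm:large}
Let $e\ge5$ and suppose that the Hermitian code $C_L(D_1,G_0)^\perp$ is nonzero. This holds whenever $\deg G\le2g-q^e$. If $G_0$ is not exceptional, then
\[d(G)=d_1(G_0).\]
If $G_0$ is exceptional, then $d_1(G_0)-2q\le d(G)\le d_1(G_0)$.
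\end{theorem}
\begin{proof}
Put $F=G_0$. If $\deg G\le2g-q^e$, then $\deg F\le q^3+q^2-2q-3$. So either $\deg F\le q^3-3$, or $A_F-P_0$ has degree at least $q$ and $L(A_F-P_0)$ contains a power of $x$. In both cases the Hermitian code is nonzero.

By \eqref{eq:dec}, a word for $F$ on $D_1$, placed on the fibre $z=0$, is a word for $G$. Hence $d(G)\le d_1(F)$.

Let $c$ be a word for $G$ supported in $D$, and let $c^\gamma$ be its restriction to the fibre $z=\gamma$. As $\varphi$ is injective on each fibre, we regard $c^\gamma$ as a function on $\He$. Let $j\ge0$ be minimal such that every $c^\gamma$ annihilates $L(F')$, where $F'=F-jP_\infty$.

\emph{Suppose $j\ge1$.} We show that $\wt(c)\ge d_1(F)$. There is $u\in L(F'+P_\infty)$ for which the sums $\sigma_\gamma=\sum_Pc^\gamma(P)u(P)$ are not all zero. Since $q^3\le m$, we have $z^iu\in L(G)$ for $0\le i<j$. So $\sum_\gamma\gamma^i\sigma_\gamma=0$ for these $i$. By Vandermonde, at least $j+1$ of the $c^\gamma$ are nonzero, and these are words for $F'$.

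If $L(F')=0$, the Singleton bound gives $d_1(F)\le\ell(F)+1\le j+1\le\wt(c)$. Otherwise $L(F')$ contains a monomial, which has no zero where $z\ne0$. So every nonzero $c^\gamma$ with $\gamma\neq0$ has weight at least $2$, and
\[\wt(c)\ge\max\{(j+1)\mu(F'),\,2j+1\}.\]
If $\deg F\le q^3-3$, Lemma~\ref{lem:growth} gives $\wt(c)\ge\mu(F)=d_1(F)$. Otherwise $\deg(F-K_1)\ge\delta:=q^3-q^2+q$, and the Goppa bound gives
\[\wt(c)\ge\max\{(j+1)(\delta-j),\,2j+1\}\ge2\delta-2\ge q^3-1\ge d_1(F).\]

\emph{Suppose $j=0$.} Some $c^\gamma$ is a word for $F$. If $\gamma=0$ or $\deg F\le q^3-3$, its weight is at least $d_1(F)$. Otherwise it is supported in the fibre $y^{q^2}-y=\gamma^m$ of $\He$, which is equivalent to $q^3P_\infty$. Lemma~\ref{lem:RR}(2) gives $\wt(c)\ge q^3-\deg A_F^\flat$. By Proposition~\ref{prop:herm}, this is at least $d_1(F)$ unless $F$ is exceptional. It is always at least $d_1(F)-2q$, because on $\He$ the operation $\flat$ lowers each coefficient by at most $q$.
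\end{proof}

For $e=3$ the inequality $q^3\le m$ fails, and we use the fibres of $\varphi$ instead.

\begin{lemma}\label{lem:descent}
Let $c$ be a word for $G$ supported in $D$. For some $0\le t<m$ there is a word $c_t$ for $G_t$, avoiding $\Lambda$ if $t\ge1$, such that $\wt(c)\ge(t+1)\wt(c_t)$. Conversely, if $c'$ is a word for $G_{m-1}$ supported in $\varphi(\Omega)$, then $d(G)\le m\wt(c')$.
\end{lemma}
\begin{proof}
Put $c_t(P)=\sum_{\varphi(Q)=P}c(Q)z(Q)^t$. By \eqref{eq:dec}, $c_t$ annihilates $L(G_t)$. Since $z$ is injective on the fibres of $\varphi$, there is a least $t<m$ with $c_t\ne0$. If $c_t(P)\neq0$, the restriction of $c$ to $\varphi^{-1}(P)$ is nonzero and annihilates $1,z,\dots,z^{t-1}$. It therefore has weight at least $t+1$. If $t\ge1$, then $c_t$ vanishes on $\Lambda$, where $z=0$. For the converse take $c(Q)=c'(\varphi(Q))z(Q)^{1-m}$. Then $c_t=0$ for $t<m-1$, and $c_{m-1}=mc'$.
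\end{proof}

For $e=3$ we have $m=q^2-q+1$ and $K=\dv{q^2-2,0,0}$. The next two theorems thus cover all two-point divisors.

\begin{theorem}\label{thm:low}
Let $e=3$ and let $G=\dv{k,a,b}$ be standard with $k\le q^2-1$. Let $T\in\{0,\dots,m\}$ be minimal such that $L(G_t)=0$ for $T\le t<m$. If $T<m$, then
\[d(G)=\min\{\mu(G_0),\,T+1\}.\]
If $T=m$, write $G_{m-1}^\flat\sim(r;\alpha,\beta)$ with $0\le\alpha,\beta\le r\le q-1$.
\begin{enumerate}
\item If $(\alpha,\beta)\ne(0,0),(r,r)$, then $d(G)=(r+1)m$.
\item If $\alpha=\beta=0$, then $(r+2)(m-1)\le d(G)\le(r+2)m$. Equality holds on the right if $q\ge4$, $r\le q-2$ and $a_0,b_0\ne m-1$.
\item If $\alpha=\beta=r\ge1$, then $rm\le d(G)\le(r+1)m$.
\end{enumerate}
\end{theorem}
\begin{proof}
We have $G_t=(k-t;\lceil(a-t)/m\rceil,\lceil(b-t)/m\rceil)$, and hence
\begin{equation}\label{eq:shift}
G_t\ge G_{t+j}+(j;1,1)\qquad(0\le t<t+j<m).
\end{equation}
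Let $c$ be a word of weight $d(G)$ supported in $D$, and take $t$ as in Lemma~\ref{lem:descent}.

Suppose $T<m$. If $t=0$, then $\wt(c)\ge\mu(G_0)$. If $t\ge T$, then $\wt(c)\ge T+1$. If $t=T-1\ge1$, then $L(G_t)$ contains a monomial, so $\wt(c_t)\ge2$ and $\wt(c)\ge2T$. If $1\le t\le T-2$, then \eqref{eq:shift} and Lemma~\ref{lem:off} give $\wt(c)\ge(t+1)(T-t)\ge2(T-1)\ge T+1$. This proves the lower bound. By \eqref{eq:dec}, any $T+1$ points in one fibre of $\varphi$ carry a word. If $\mu(G_0)\le T$, then $\deg(G_0-K_1)\le\mu(G_0)\le q^2-q$, so $\deg G_0\le q^3-3$. The fibre $z=0$ then carries a word of weight $\mu(G_0)$.

Suppose $T=m$. If $\alpha=\beta=0$, any $r+2$ points in a fibre of $x$ carry a word for $G_{m-1}$. If $\beta>0$, any $r+1$ points in a fibre of $y$ do so, and the case $\alpha>0$ is symmetric. Taking these fibres in $\varphi(\Omega)$ gives the upper bounds.

For the lower bounds we use two estimates. By \eqref{eq:shift} and Lemma~\ref{lem:off},
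\begin{equation}\label{eq:B}
\wt(c)\ge(t+1)(r+m-t)\qquad\text{if }t\ge1,
\end{equation}
except possibly for $t\ge m-2$ in case (3). Next put
\[B=(r+2)m+(q-1-r)(m-q-1)-\alpha-\beta-2.\]
For $t\le m-2$, the Goppa bound and \eqref{eq:shift} give $\wt(c)\ge(t+1)(B-t(q+1))$. As $m\ge q+1$, it follows that
\begin{equation}\label{eq:A}
\wt(c)\ge B\qquad\text{if }t\le m-2\text{ and }(t+1)m\le B.
\end{equation}

In case (1) we have $r\ge1$ and $\alpha+\beta+2\le2q-1\le m$, so $B\ge(r+1)m$. Use \eqref{eq:A} for $t<r$ and \eqref{eq:B} for $t\ge r$.

In case (2) we have $B\ge(r+2)(m-1)\ge(r+1)m$. Use \eqref{eq:A} for $t\le r$ and \eqref{eq:B} for $r<t\le m-2$. For $t=m-1$ use $\wt(c_t)\ge r+2$. Under the additional hypotheses, $B\ge(r+2)m$, so \eqref{eq:A} covers $t\le r+1$. Also $m\ge2r+6$, so \eqref{eq:B} gives at least $(r+3)(m-2)\ge(r+2)m$ for $r+2\le t\le m-3$. Finally $G_{m-2}=G_{m-1}+(1;0,0)$, so $t=m-2$ gives at least $(r+3)(m-1)$.

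In case (3) we have $B\ge rm$. Use \eqref{eq:A} for $t<r$ and \eqref{eq:B} for $r\le t\le m-3$. For $t=m-2$ and $t=m-1$, the first part of Lemma~\ref{lem:off} gives $(m-1)(r+1)\ge rm$ and $rm$ respectively.
\end{proof}

\begin{theorem}\label{thm:high}
Let $e=3$ and $G=K+C$, where $C=\dv{h,a,b}$ is standard with $h\ge2$.
\begin{enumerate}
\item If $\deg C\le n/2$, then $\lambda(C)\le d(G)<\lambda(C)+2m$. We have $d(G)=\lambda(C)$ in each of these cases:
\begin{itemize}
\item $h<q$ and $a,b\ge qm$;
\item $\min(a,hm)$ and $\min(b,hm)$ are multiples of $m$, and the smaller is a multiple of $2m$;
\item $q\ge3$ and $h\ge s(a)+s(b)$.
\end{itemize}
\item If $\deg C>n/2$ and the code is nonzero, put $A=(\dv{q^5-q^3+1,1,1}-C)^\flat$. Then $d(G)\ge n-\deg A$. Moreover $d(G)<n-\deg A+3m$, unless $A\sim\dv{i,im,im}$ with $i\le q$ odd.
\item If $q\ge3$ and $2q^2\pi\le\deg C\le n-2q^2\pi$, then $d(G)=\deg C$.
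\end{enumerate}
\end{theorem}
\begin{proof}
(1) The lower bound is Lemma~\ref{lem:lambda}. If $h<q$ and $a,b\ge qm$, it is attained by the pullback of \eqref{eq:parallel}, constructed in $\varphi(\Omega)$. Otherwise put $\alpha=\min(a_1,h)$ and $\beta=\min(b_1,h)$, and assume $\beta\le\alpha$. The divisor $\dv{h,\alpha m,\beta m}\ge C$ has degree at most $\lambda(C)+2m-2$, and degree exactly $\lambda(C)$ in the second listed case. By Lemma~\ref{lem:split} it is split, unless $\alpha=h$ and $\beta$ is odd. In that situation its degree is at most $\lambda(C)+m-1$, and we replace $\beta$ by $\beta-1$. In the third listed case $C$ itself is split.

(2) The lower bound is Lemma~\ref{lem:RR}(2). Replace $A$ by its standard form $\dv{i,a',b'}$, say with $a'\ge b'$. Put $\alpha=\lceil a'/m\rceil$ and $\beta=\lceil b'/m\rceil$. By \eqref{eq:free}, $\beta\le\alpha\le s(a')\le i$. Unless $\alpha=\beta=i$ is odd, Lemma~\ref{lem:split} shows that $\dv{i,\alpha m,\beta m}$ or $\dv{i,\alpha m,(\beta+1)m}$ is split, and Lemma~\ref{lem:RR}(3) applies. If $\alpha=\beta=i$ is odd, then \eqref{eq:free} forces $a'=b'\in\{im,(i-1)m+1\}$. The first value is the excluded case. For the second, $A=\dv{i-1,(i-1)m,(i-1)m}+\dv{1,1,1}$ is equivalent to the union of a subset of $\Omega$ with $D-\Omega$, so it is split.

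(3) One of $C$ and $D-C$ has degree between $2q^2\pi$ and $n/2$. Since $s$ never exceeds $q^2$, it is split by Lemma~\ref{lem:split}(2). Hence both are split.
\end{proof}

Nontrivial codes occur in about $q^8$ degrees, and part (3) leaves out only $O(q^5)$ of them. This gives the proportion stated in the abstract.

\section{Comparison with the order bound and results}

We first add a family above the canonical degree. Its proof uses the wild ramification at $Q_\infty$.

\begin{proposition}\label{prop:wild}
Let $G=K+\rho Q_\infty-rQ_0$ with $\rho,r\ge1$ and $\rho+2r\le\pi+2$. Then $d(G)\ge\rho-1$, with equality if $q^3$ divides $\rho$.
\end{proposition}
\begin{proof}
Let $S$ be the support of a word and take $0\ne f\in L(S+rQ_0-\rho Q_\infty)$. If $f$ has at most a simple pole at $Q_0$, then $\rho\le|S|+1$. Otherwise let $\sigma$ be the automorphism $x\mapsto x+\kappa$, where $(\kappa,0)\in\Lambda$. The function $\sigma f$ has at most a simple pole at $Q_0$, so $f\ne\sigma f$. The local parameter $\tau=z^{q^{e-3}}/x$ at $Q_\infty$ satisfies $\sigma\tau=\tau(1+O(\tau^\pi))$. Thus $f-\sigma f$ vanishes there to order at least $\rho+\pi$. Hence $\rho+\pi\le2(|S|+r)$, and again $|S|\ge\rho-1$. If $q^3\mid\rho$, the union of $D-\Omega$ and $\rho/q^3-1$ other fibres of $z$ is equivalent to $\rho Q_\infty-Q_0$, and Lemma~\ref{lem:RR}(1) gives equality.
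\end{proof}

\begin{corollary}\label{cor:better}
For every $q$ and every odd $e\ge3$ there are two-point codes with $d(G)>\dord(G)$. More precisely:
\begin{enumerate}
\item Let $e\ge5$, $2\le j\le(q^e+3)/(q^3+2)$ and $G=K+j(q^3Q_\infty-Q_0)$. Then $d(G)=jq^3-1$ and $\dord(G)\le jq^3-j$.
\item Let $e=3$ and $G=K+\dv{1,m,m}$. Then $d(G)=qm$ and $\dord(G)\le(q-1)m$.
\item Let $e=3$, $q\ge5$ and $G=K+\dv{1,qm-1,(q-1)m-1}$. Then $C_L(D,G)^\perp$ has parameters $[n,\ n-g-1+(q-2)m,\ qm]$, whereas $\dord(G')\le(q-1)m$ for every two-point divisor $G'$ giving a code of this dimension.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) Use Proposition~\ref{prop:wild}, and Lemma~\ref{lem:ord} with $Z=j(D-\Omega)$ and the function $z^{-j}$.

(2) Lemma~\ref{lem:ord} with $Z=\varphi^*\Lambda$ and the function $1/y$ shows that
\begin{equation}\label{eq:ordGK}
\dord(K+C)\le(q-1)m\qquad\text{whenever }C\le\dv{1,m,m}.
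\end{equation}
For $q\ge3$, Theorem~\ref{thm:low}(1) gives $d(G)=qm$. For $q=2$ we have $G_t=(3-t;1,1)$. The cases $t=0,1,2$ of Lemma~\ref{lem:descent} give the bounds $7$, $2\cdot4$ and $3\cdot2$, while Theorem~\ref{thm:low}(3) gives $d(G)\le6$.

(3) Here $G_{m-1}=(q-1;q-1,q-2)$, so $d(G)=qm$ by Theorem~\ref{thm:low}(1). We have $\deg C=2-(q-2)m$. Also $L(-C)=0$, since $-C\sim\dv{1,m+1,2m+1}$. So $G$ is nonspecial, which gives the dimension. If $G'=K+C'$ gives the same dimension, then Riemann--Roch yields $\deg C'\le\deg C\le1-2m$. Write $C'\sim\dv{1,a,b}$ with $m\le a<m+\pi$. Then $b=\pi-a-\deg C'\ge m$, and \eqref{eq:ordGK} applies.
\end{proof}

Table~\ref{tab} lists some instances. The constructions can also confirm that a bound is exact. For example, \cite{BBDNR} gives a $[223,203,\ge13]$ code over $\F_{64}$ with $G=22Q_0+7Q_\infty$. Here $C\sim\dv{2,5,2}\le\dv{1,3,0}+\dv{1,1,1}$, and the right-hand side is split of degree $13$. So the distance is exactly $13$.

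\begin{table}[ht]
\[\begin{array}{|c|c|c|c|c|c|c|}\hline
q&e&n&\text{dimension}&(n_0,n_\infty)&\dord\text{ at most}&d\\\hline
2&3&223&211&(6,15)&3&6\\
5&3&378124&376736&(22,2815)&84&105\\
2&5&3967&3901&(30,81)&21&23\\
3&5&527066&525896&(236,1896)&208&215\\\hline
\end{array}\]
\caption{The true minimum distance $d$ of $C_L(D,n_0Q_0+n_\infty Q_\infty)^\perp$, compared with the order bound.}\label{tab}
\end{table}

We end by showing that the exceptional classes in Theorem~\ref{thm:large} cannot all be removed.

\begin{theorem}\label{thm:arith}
Let $e\ge5$ and $G=mQ_0+m(q^3+q^2-2q-3)Q_\infty$. Then
\[d(G)=\begin{cases}q^3-2&\text{if }3\mid e\text{ and }q\ge3,\\ q^3-1&\text{otherwise.}\end{cases}\]
\end{theorem}
\begin{proof}
For $F=G_0$ we have $A_F=(1;1,0)$. So $L(A_F)$ is spanned by $x,y$, and $d_1(F)=q^3-1$. By the proof of Theorem~\ref{thm:large}, a word of smaller weight restricts to a word for $F$ on some fibre $z=\gamma\ne0$. Conversely, any such word for $F$ is a word for $G$, since $G_t\le F$ for all $t$. By Lemma~\ref{lem:RR}, a subset of the fibre carries a word for $F$ exactly when $y/x$ is constant on its complement. Hence $d(G)=q^3-M$, where $M$ is the largest number of points of $\Omega$ with the same $z$ and the same $Y=y/x$.

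Consider two such points. By \eqref{eq:iota}, their values of $1/x$ are $X$ and $X+\kappa=\zeta X$, where $\kappa^q=-\kappa\ne0$ and $\zeta^{q^2-q+1}=1$. So $X=\kappa/(\zeta-1)\in\F_{q^6}$. Since $z\ne0$, we have $X\notin\F_{q^2}$. Thus $3\mid e$ and $\zeta\notin\F_{q^2}$, and the latter forces $q\ge3$. Moreover, $(X+\kappa)^{q^3+1}=X^{q^3+1}$ gives $\kappa=X^{q^3}-X$. The first point therefore determines the second, and $M\le2$.

Now let $3\mid e$ and $q\ge3$. Choose $\kappa$ and $\zeta\notin\F_{q^2}$ as above, and put $x=(\zeta-1)/\kappa$. Then $x^q+x=\zeta(1-\zeta^{q^2})/\kappa$. Let $N$ be the norm from $\F_{q^6}$ to $\F_{q^2}$, and put $\theta=N(1-\zeta)$. As $N(\zeta)=1$ and $\zeta^{q^3}=\zeta^{-1}$, we have $\theta^q=\theta^{q^3}=-\theta$. So $N(x^q+x)=\theta/\kappa^3\in\F_q^*$, which means that $x^q+x=y^{q+1}$ for some $y\in\F_{q^6}$.

The point $(x,y)$ lies in $\He(\F_{q^6})\setminus\He(\F_{q^2})$, so it lifts to $\chi_3$. That is, $y^{q^2}-y$ is a nonzero $(q^2-q+1)$-th power in $\F_{q^6}$. Every element of $\F_{q^6}$ is a norm from $\F_{q^{2e}}$, and hence a $(q^e+1)/(q^3+1)$-th power there. So $y^{q^2}-y=z^m$ for some $z\in\F_{q^{2e}}^*$. By \eqref{eq:iota}, the pairs $(X,Y)$ and $(\zeta X,Y)$ give two points of $\Omega$ with this value of $z$. Hence $M=2$.
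\end{proof}

\begin{thebibliography}{99}
\bibitem{BaBo} E.~Ballico and M.~Bonini, \emph{On the weights of dual codes arising from the GK curve}, arXiv:1909.08126.
\bibitem{BBDNR} \'E.~Barelli, P.~Beelen, M.~Datta, V.~Neiger and J.~Rosenkilde, \emph{Two-point codes for the generalized GK curve}, arXiv:1706.00800.
\bibitem{BB} D.~Bartoli and M.~Bonini, \emph{Minimum weight codewords in dual algebraic-geometric codes from the Giulietti--Korchm\'aros curve}, arXiv:1802.03359.
\bibitem{BMZ} D.~Bartoli, M.~Montanucci and G.~Zini, \emph{Multi-point AG codes on the GK maximal curves}, arXiv:1610.02302.
\bibitem{B} P.~Beelen, \emph{The order bound for general algebraic geometric codes}, Finite Fields Appl. 13 (2007), 665--680.
\bibitem{BN} T.~Blackmore and G.~H.~Norton, \emph{Matrix-product codes over $\F_q$}, Appl. Algebra Engrg. Comm. Comput. 12 (2001).
\bibitem{CT} A.~S.~Castellanos and G.~Tizziotti, \emph{Two-point AG codes on the GK maximal curves}, arXiv:1507.06620.
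\bibitem{GGS} A.~Garcia, C.~G\"uneri and H.~Stichtenoth, \emph{A generalization of the Giulietti--Korchm\'aros maximal curve}, Adv. Geom. 10 (2010).
\bibitem{GK} M.~Giulietti and G.~Korchm\'aros, \emph{A new family of maximal curves over a finite field}, Math. Ann. 343 (2009), 229--245.
\bibitem{HLP} T.~H\o holdt, J.~H.~van Lint and R.~Pellikaan, \emph{Algebraic geometry codes}, in Handbook of Coding Theory, Elsevier, 1998.
\bibitem{HK} M.~Homma and S.~J.~Kim, \emph{The complete determination of the minimum distance of two-point codes on a Hermitian curve}, Des. Codes Cryptogr. 40 (2006), 5--24.
\bibitem{HY} C.~Hu and S.~Yang, \emph{Multi-point codes from the GGS curves}, Adv. Math. Commun. 14 (2020), 279--299.
\bibitem{LV} L.~Landi and L.~Vicino, \emph{Two-point AG codes from the Beelen--Montanucci maximal curve}, arXiv:2106.14564.
\bibitem{M} H.~Maharaj, \emph{Code construction on fiber products of Kummer covers}, IEEE Trans. Inform. Theory 50 (2004).
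\bibitem{P} S.~Park, \emph{Minimum distance of Hermitian two-point codes}, arXiv:0902.0135.
\end{thebibliography}

\end{document}
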